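\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Legendre Functions and Steep Families under the $\lambda$-Duality]{Legendre Functions and Steep Families\\under the $\lambda$-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\lambda$-duality of Wong and Zhang replaces the pairing $u\cdot v$ of convex duality by $\frac1\lambda\log(1+\lambda u\cdot v)$. Its main theorem gives sufficient conditions for smooth functions and does not identify the dual domain. We give necessary and sufficient conditions, for every $\lambda\neq0$, and prove the analogue of Rockafellar's theorem on functions of Legendre type. This requires a steepness condition at infinity which is trivially true in the classical case. Without it the dual domain need not be convex, and for $\lambda>0$ it can be any open set star-shaped about the origin. For every nonzero $\lambda<1$, and with no assumption of common support, we then determine the $\lambda$-exponential families whose potential is of Legendre type. We show that their escort expectations fill the interior of the convex support, and that they are in bijection with an intrinsically defined class of $\lambda$-logarithmic divergences.
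\end{abstract}

\keywords{$\lambda$-duality, Legendre type, $\lambda$-exponential family, R\'enyi entropy, logarithmic divergence, positive definite function.}

\maketitle

\section{Introduction}
\subsection{Background}
A {\it natural exponential family} on $\R^d$ has densities $e^{\theta\cdot y-\phi(\theta)}$ with respect to a reference measure $\nu$. Its global theory rests on three theorems. First, conjugation is an involution on convex functions of Legendre type, and the gradient of such a function is a homeomorphism between the interiors of the primal and dual domains \cite[Theorem 26.5]{R70}. Second, the potential $\phi$ of a minimal family is of Legendre type exactly when the means fill the interior of the convex support of $\nu$ \cite[Theorem 9.2]{B78}. Third, regular exponential families are in bijection with regular Bregman divergences \cite{BMDG05}. This paper proves counterparts of all three for the $\lambda$-duality.

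For $\lambda\neq0$, Wong and Zhang \cite{WZ22} consider the cost $c_\lambda(u,v)=-\frac1\lambda\log(1+\lambda u\cdot v)$. Writing $c$ for $c_\lambda$ in superscripts, the {\it $\lambda$-conjugate} and the {\it $\lambda$-gradient} of $f$ are
\[
f^c(v)=\sup_u\{-c_\lambda(u,v)-f(u)\},\qquad \nabla^cf(u)=\frac{\nabla f(u)}{1-\lambda\nabla f(u)\cdot u}.
\]
They call a function $f$ on an open convex set $\Omega$ {\it regular $c_\lambda$-convex} if it is smooth, $F_\lambda=\frac1\lambda(e^{\lambda f}-1)$ has positive definite Hessian, and $1-\lambda\nabla f(u)\cdot u>0$. Their main theorem \cite[Theorem 2.2]{WZ22}, which builds on \cite{PW18,W18}, concerns such functions. It states that $f^{cc}=f$ on $\Omega$, that $\nabla^cf$ is a diffeomorphism onto an open set $\Omega'$ with inverse $\nabla^cf^c$, and that
\begin{equation}\label{eqn:Fenchel}
f(u)+f^c(v)=\frac1\lambda\log(1+\lambda u\cdot v)
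\end{equation}
when $v=\nabla^cf(u)$. The theorem does not say whether $\Omega'$ is convex, so it cannot be applied again to $f^c$. Wong and Zhang leave open a general theory in the manner of Rockafellar \cite[Section 2.3]{WZ22}. They also expect a bijection between $\lambda$-exponential families and $\lambda$-logarithmic divergences \cite[Remark 6.2]{WZ22}.

The smooth theory is developed further in \cite{KWR,ZW22}. Guilmeau, Chouzenoux and Elvira \cite{GCE} use abstract $c_\lambda$-subgradients, and show under a common support assumption that the escort expectation is one. Tian, Wong, Yang and Zhang \cite{TWYZ} assume that the dual parameter set is convex, and point out that this is tied to a $\lambda$-analogue of Legendre type.

The same transform occurs in convex geometry, where $e^{-f}\mapsto e^{-f^c}$ is the polarity of $s$-concave functions, $s=-\lambda$. For $\lambda<0$ it goes back to \cite{AKM04}, and it is known to be an involution when the origin is interior to the domain; see \cite{IW}, and \cite{C16} for its differential calculus. For $\lambda>0$ it is studied in \cite{FGSZ,R14}, and the radial condition \eqref{eqn:radial} below appears in \cite{FGSZ}. Part (i) of our main theorem extends these biconjugation results to arbitrary domains and infinite values. Our principal contribution is part (iv) and its consequences.

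\subsection{Outline}
Section \ref{sec:duality} contains the main result, Theorem \ref{thm:main}. It characterizes the $c_\lambda$-convex functions, their subgradients, and the cases in which the $\lambda$-gradient is one-to-one. It then shows that the conjugate of a steep function is steep precisely when
\[
|\nabla^cf(u)|+|u|\,(1-\lambda\nabla f(u)\cdot u)\to\infty\quad\text{as }|u|\to\infty.
\]
This leads to a self-dual class, the functions of {\it $\lambda$-Legendre type}, for which we identify $\Omega'$. Theorem \ref{thm:star} shows how far from convex $\Omega'$ can be outside this class.

Section \ref{sec:family} gives a criterion on the reference measure for the potential of a $\lambda$-exponential family to be of $\lambda$-Legendre type (Theorem \ref{thm:steep}). Section \ref{sec:bijection} proves the bijection with divergences (Theorem \ref{thm:bijection}). In the classical theory it is enough that the natural parameter set be open. Examples \ref{eg:nonconvex} and \ref{eg:nonunique} show that this is not enough for either sign of $\lambda$. Section \ref{sec:conclusion} concludes, and one construction is deferred to the Appendix.

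\section{$\lambda$-duality without regularity assumptions}\label{sec:duality}
\subsection{Supporting affine functions}
Fix $\lambda\neq0$. As in \cite{WZ22}, $\log t=-\infty$ for $t\leq0$, and the differences $\infty-\infty$ and $(-\infty)-(-\infty)$ are read as $-\infty$. Put
\[
\Lambda(t)=\tfrac1\lambda\log t.
\]
The map $t\mapsto\Lambda(\lambda t)$ is continuous and non-decreasing from $\R$ to $[-\infty,\infty]$, and we give it the value $+\infty$ at $t=+\infty$.

We consider functions $f:\R^d\to[-\infty,\infty]$ that are finite at some point. The value $-\infty$ is allowed because conjugates can take it when $\lambda>0$. A function given on a subset is extended by $+\infty$. We write
\[
\Omega_f=\inter\{u:f(u)\in\R\}.
\]
We call $f$ {\it $c_\lambda$-convex} if $f=f^{cc}$. Since $f^{ccc}=f^c$, this is the same as being a conjugate.

An affine function $\ell$ is a {\it minorant} of $f$ if $\Lambda\circ\ell\leq f$. It is a {\it support} of $f$ at $u$ if, in addition, $\Lambda(\ell(u))=f(u)\in\R$. For real $r$, the function $u\mapsto e^{-\lambda r}(1+\lambda u\cdot v)$ is a minorant if and only if $r\geq f^c(v)$. Hence
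\begin{equation}\label{eqn:biconjugate}
f^{cc}=\sup\{\Lambda\circ\ell:\ \ell\text{ is a minorant of }f,\ \ell(0)>0\}.
\end{equation}
The {\it $c_\lambda$-subdifferential} $\partial^cf(u)$ is the set of $v$ for which \eqref{eqn:Fenchel} holds with all three terms finite. Equivalently, a positive multiple of $w\mapsto1+\lambda w\cdot v$ is a support of $f$ at $u$.

\begin{definition}[Closed $\lambda$-convex function]
We say that $f$ is closed $\lambda$-convex if $f=\Lambda(\lambda\Phi)$ for a closed proper convex function $\Phi$.
\end{definition}

For $\lambda>0$ this means that $e^{\lambda f}$ is lower semicontinuous and convex. For $\lambda<0$ it means that $f>-\infty$ is lower semicontinuous, $\{f<\infty\}$ is convex, and $e^{\lambda f}$ is concave on that set. We normalize $\Phi$ as follows: for $\lambda>0$ replace it by $\Phi_+$, and for $\lambda<0$ set it to $+\infty$ outside the closure of $\{\Phi<0\}$. Then $\lambda\Phi=e^{\lambda f}$ on $\dom\Phi$, and $\ell$ is a minorant of $f$ if and only if $\ell/\lambda\leq\Phi$. Where $f(u)$ is finite, put $\partial f(u)=e^{-\lambda f(u)}\partial\Phi(u)$. The supports at $u$ are then the functions
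\begin{equation}\label{eqn:support}
\ell(w)=e^{\lambda f(u)}\bigl(1+\lambda p\cdot(w-u)\bigr),\qquad p\in\partial f(u).
\end{equation}
We use standard facts about convex functions from \cite{R70} without further comment.

\begin{lemma}\label{lem:basic}
Let $f$ be closed $\lambda$-convex with $\Omega_f\neq\emptyset$.
\begin{enumerate}
\item[(a)] $f$ is locally Lipschitz on $\Omega_f$, and $\{f\in\R\}\subset\overline{\Omega_f}$.
\item[(b)] If $f>-\infty$, then $\Omega_f$ is convex. Two such functions that have the same set $\Omega_f$ and agree on it are equal.
\item[(c)] If $f$ is differentiable on $\Omega_f$ and $|\nabla f|\to\infty$ at each boundary point of $\Omega_f$, then $f$ has no support at any point outside $\Omega_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Omega_f=\{u\in\inter\dom\Phi:\lambda\Phi(u)>0\}$, and this is all of $\inter\dom\Phi$ when $f>-\infty$. This gives (b) and the Lipschitz property.

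Let $f(u)$ be finite, let $z\in\Omega_f$, and put $u_t=u+t(z-u)$. A closed convex function is continuous along segments in its domain. So $f(u_t)\to f(u)$ as $t\downarrow0$, and $u_t\in\Omega_f$ for small $t>0$. This proves (a).

Suppose that $\ell$ is a support at $u$. The convex function $\Phi-\ell/\lambda\geq0$ vanishes at $u$ and is bounded by some $M$ on a ball of radius $r$ about $z$. It is therefore at most $tM$ on the ball of radius $tr$ about $u_t$, and its gradient at $u_t$ has norm at most $M/r$. Thus $\nabla f(u_t)$ stays bounded as $t\downarrow 0$, which proves (c).
\end{proof}

\subsection{The duality theorem}
For an open set $\Omega\subset\Omega_f$, consider the following conditions.
\begin{enumerate}
\item[(L1)] $f$ is differentiable on $\Omega$, $1-\lambda\nabla f(u)\cdot u>0$ there, and $e^{\lambda f}$ is not affine on any segment in $\Omega$.
\item[(L2)] $|\nabla f(u_n)|\to\infty$ whenever $u_n\in\Omega$ converges to a boundary point of $\Omega$.
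\item[(L3)] $|\nabla^cf(u_n)|+|u_n|(1-\lambda\nabla f(u_n)\cdot u_n)\to\infty$ whenever $u_n\in\Omega$ and $|u_n|\to\infty$.
\end{enumerate}

\begin{definition}[$\lambda$-Legendre type]
A $c_\lambda$-convex function $f$ is of $\lambda$-Legendre type if $\Omega_f\neq\emptyset$ and {\rm(L1)--(L3)} hold on $\Omega_f$.
\end{definition}

At $\lambda=0$ condition (L3) holds trivially and we recover Rockafellar's definition.

\begin{theorem}[General $\lambda$-duality]\label{thm:main}
Let $\lambda\neq0$ and let $f:\R^d\to[-\infty,\infty]$ be finite at some point.
\begin{enumerate}
\item[(i)] $f$ is $c_\lambda$-convex if and only if it is closed $\lambda$-convex, $f(0)>-\infty$, and
\begin{equation}\label{eqn:radial}
e^{\lambda f(tu)}\leq t\,e^{\lambda f(u)},\qquad u\in\R^d,\ t\geq1.
\end{equation}
\end{enumerate}
Assume now that $f$ is $c_\lambda$-convex, and let $g=f^c$.
\begin{enumerate}
\item[(ii)] We have $v\in\partial^cf(u)$ if and only if $u\in\partial^cg(v)$. Where $f(u)$ is finite,
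\[
\partial^cf(u)=\Bigl\{\frac{p}{1-\lambda p\cdot u}:\ p\in\partial f(u),\ 1-\lambda p\cdot u>0\Bigr\}.
\]
\item[(iii)] Let $\Omega\subset\Omega_f$ be open. Then $\partial^cf$ defines a single-valued one-to-one map on $\Omega$ if and only if {\rm(L1)} holds. In that case $\nabla^cf$ is a homeomorphism from $\Omega$ onto an open set $\Omega'$, the function $g$ is $C^1$ and satisfies {\rm(L1)} on $\Omega'$, and the inverse map is $\nabla^cg$.
\item[(iv)] Let {\rm(L1)} and {\rm(L2)} hold on $\Omega=\Omega_f\neq\emptyset$. Then $g$ satisfies {\rm(L2)} on $\Omega'$ if and only if $f$ satisfies {\rm(L3)}. In that case $\Omega'=\Omega_g$ and $g$ is of $\lambda$-Legendre type. Moreover, $\Omega'$ is then convex if $g>-\infty$, and for $\lambda<0$ it is given by
\begin{equation}\label{eqn:polar}
\Omega'=\inter\{v:\ 1+\lambda u\cdot v>0\text{ for all }u\in\Omega\}.
\end{equation}
\end{enumerate}
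In particular, $\lambda$-conjugation is an involution on the functions of $\lambda$-Legendre type.
\end{theorem}

\begin{proof}
(i) Suppose $f=f^{cc}$. The family in \eqref{eqn:biconjugate} is non-empty, so $f(0)>-\infty$. Taking $\Phi=\sup\ell/\lambda$ over this family shows that $f$ is closed $\lambda$-convex. Each member satisfies $\ell(tu)\leq t\ell(u)$ for $t\geq1$. Since $e^{\lambda f}$ is the supremum ($\lambda>0$) or the infimum ($\lambda<0$) of the functions $\ell_+$, we get \eqref{eqn:radial}.

Conversely, assume the three conditions. The function $\Phi$ is the supremum of those affine functions $\ell/\lambda\leq\Phi$ that touch it at some point. We claim that each of them has
\begin{equation}\label{eqn:intercept}
\ell(0)\geq0.
\end{equation}
If $\lambda>0$ and $u$ is the point of contact, then
\[
2\ell(u)-\ell(0)=\ell(2u)\leq e^{\lambda f(2u)}\leq2e^{\lambda f(u)}=2\ell(u).
\]
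If $\lambda<0$, take any $u$ with $f(u)$ finite. By \eqref{eqn:radial}, $f(su)$ is finite for $0<s\leq1$. Hence $\ell(su)>0$, and we let $s\downarrow0$. This proves the claim.

There is also a minorant $\ell_1$ with $\ell_1(0)>0$. For $\lambda>0$ this follows from $\Phi(0)>0$, and for $\lambda<0$ we add a large constant to any minorant. The minorants $(1-\epsilon)\ell+\epsilon\ell_1$ are positive at $0$ and converge to $\ell$ as $\epsilon\downarrow0$. By \eqref{eqn:biconjugate} and the continuity of $\Lambda$, we obtain $f^{cc}=f$.

(ii) The first statement follows from $g^c=f$ and the symmetry of \eqref{eqn:Fenchel}. The second follows from \eqref{eqn:support}. We also note that $g$ is finite somewhere, so that the theorem applies to $g$. Indeed, if $f(u)$ is finite, then some $\ell$ in \eqref{eqn:biconjugate} has $\ell(u)>0$, and $g$ is finite at the corresponding $v$.

(iii) The map $p\mapsto p/(1-\lambda p\cdot u)$ is injective on the open set $\{p:1-\lambda p\cdot u>0\}$. A convex set that meets an open set in exactly one point is a singleton. By (ii), $\partial^cf(u)$ is thus a singleton if and only if $f$ is differentiable at $u$ and $1-\lambda\nabla f(u)\cdot u>0$.

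Assume this on $\Omega$. If $u\neq u'$ have the same image $v$, then $w\mapsto e^{-\lambda g(v)}(1+\lambda w\cdot v)$ is a support at both points. It is then a support along $[u,u']$, so $e^{\lambda f}$ is affine on a segment in $\Omega$. Conversely, if $e^{\lambda f}$ is affine on a segment in $\Omega$, the support at the midpoint is a support along the whole segment, and injectivity fails. This proves the equivalence.

Under (L1), $\nabla^cf$ is continuous, because differentiable convex functions are $C^1$. By invariance of domain it is a homeomorphism onto an open set $\Omega'\subset\Omega_g$. For $v=\nabla^cf(u)$, part (ii) applied to $g$ gives $u/(1+\lambda u\cdot v)\in\partial g(v)$. A convex function with a continuous selection of subgradients on an open set is $C^1$ there. Hence $g$ is $C^1$ on $\Omega'$, and $\partial^cg$ is the one-to-one map $v\mapsto u$. So $g$ satisfies (L1). We record that
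\begin{equation}\label{eqn:gradients}
\begin{gathered}
\nabla f(u)=\frac{v}{1+\lambda u\cdot v},\qquad\nabla g(v)=\frac{u}{1+\lambda u\cdot v},\\
1-\lambda\nabla f(u)\cdot u=\frac1{1+\lambda u\cdot v}.
\end{gathered}
\end{equation}

(iv) Suppose (L3) fails. Then there is a sequence with $|u_n|\to\infty$ such that $v_n=\nabla^cf(u_n)$ converges and, by \eqref{eqn:gradients}, $\nabla g(v_n)$ is bounded. The limit of $v_n$ is not in $\Omega'$, by (iii). So $g$ fails (L2).

For the converse we put (L2) and (L3) in a symmetric form. On any open set $\Omega$ where (L1) holds, the two together are equivalent to the following condition.
\begin{enumerate}
\item[(S)] If $u_n\in\Omega$ eventually leaves every compact subset of $\Omega$, and one of the sequences $u_n$ and $v_n=\nabla^cf(u_n)$ is bounded, then
\begin{equation}\label{eqn:kappa}
\kappa_n:=\frac{(1+|u_n|)(1+|v_n|)}{1+\lambda u_n\cdot v_n}\to\infty.
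\end{equation}
\end{enumerate}
Indeed, by \eqref{eqn:gradients}, when $u_n$ is bounded, $\kappa_n$ is bounded if and only if $\nabla f(u_n)$ is. When $|u_n|\to\infty$ and $v_n$ is bounded, $\kappa_n$ is bounded if and only if the expression in (L3) is. Passing to subsequences gives the equivalence.

Since $\nabla^cf$ is a homeomorphism, (S) is unchanged when $(f,\Omega)$ and $(g,\Omega')$ are exchanged. So if $f$ satisfies (L2) and (L3), then $g$ satisfies both on $\Omega'$.

We now show that $\Omega'=\Omega_g$. By (L2) and Lemma \ref{lem:basic}(a), the open set $\Omega'$ is relatively closed in $\Omega_g$. Let $v\in\Omega_g$. As $g(v)$ is finite, $1+\lambda u\cdot v>0$ for some $u$ with $f(u)$ finite. By Lemma \ref{lem:basic}(a) we may take $u\in\Omega$. The open convex set
\[
\inter\{g<\infty\}\cap\{w:1+\lambda u\cdot w>0\}
\]
lies in $\Omega_g$, since $g(w)\geq\Lambda(1+\lambda u\cdot w)-f(u)$. It contains both $v$ and $\nabla^cf(u)\in\Omega'$. By connectedness, $v\in\Omega'$. Thus $\Omega'=\Omega_g$ and $g$ is of $\lambda$-Legendre type. Convexity for $g>-\infty$ is Lemma \ref{lem:basic}(b).

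Finally let $\lambda<0$. If $g(v)<\infty$, then $1+\lambda u\cdot v>0$ on $\Omega$. Conversely, let $v$ belong to the right side of \eqref{eqn:polar}. Then $1+\lambda u\cdot v\geq\epsilon(1+|u|)$ on $\overline\Omega$ for some $\epsilon>0$. Since $f$ has a minorant, $e^{\lambda f(u)}\leq C(1+|u|)$ for some $C$. Hence $g(v)\leq\Lambda(\epsilon/C)<\infty$. As $g>-\infty$, this proves \eqref{eqn:polar}.
\end{proof}

In the setting of \cite[Theorem 2.2]{WZ22}, the exact hypotheses are as follows.

\begin{corollary}\label{cor:convex}
Let $\Omega$ be open and convex, let $f:\Omega\to\R$, and put $F_\lambda=\frac1\lambda(e^{\lambda f}-1)$.
\begin{enumerate}
\item[(a)] $f^{cc}=f$ on $\Omega$ if and only if $F_\lambda$ is convex, $f$ is bounded below near $0$, and $1-\lambda p\cdot u\geq0$ for all $u\in\Omega$ and $p\in e^{-\lambda f(u)}\partial F_\lambda(u)$.
\item[(b)] $\partial^cf$ is a single-valued one-to-one map on $\Omega$ if and only if $f$ is differentiable, $F_\lambda$ is strictly convex, and $1-\lambda\nabla f(u)\cdot u>0$ on $\Omega$. In that case $f^{cc}=f$ on $\Omega$ and the conclusions of Theorem \ref{thm:main}{\rm(iii)} hold.
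\end{enumerate}
\end{corollary}
\begin{proof}
In (a), necessity follows from Theorem \ref{thm:main}(i) and \eqref{eqn:intercept}, applied to $f^{cc}$. For sufficiency, $f$ has at each point of $\Omega$ a support with $\ell(0)\geq0$. It also has a minorant with $\ell_1(0)>0$; for $\lambda>0$ this is because the closure of the convex function $e^{\lambda f}$ is positive at $0$. Take convex combinations as before. In (b), either condition gives $\partial^cf\neq\emptyset$ on $\Omega$, so $f^{cc}=f$ there. Now apply Theorem \ref{thm:main}(iii) to $f^{cc}$.
\end{proof}

\subsection{The dual domain without (L3)}
The gradient of a differentiable strictly convex function on $\R^d$ has convex range. Under the $\lambda$-duality this fails, although (L2) is vacuous on $\R^d$.

\begin{theorem}[Possible dual domains]\label{thm:star}
Let $\lambda>0$ and $0\in\Omega'\subset\R^d$. Then $\Omega'$ is the range of the $\lambda$-gradient of a regular $c_\lambda$-convex function on $\R^d$ if and only if $\Omega'$ is open and star-shaped about $0$.
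\end{theorem}

The proof is in the Appendix. Example \ref{eg:nonconvex} gives a non-convex range for every $\lambda<0$.

\section{Steep $\lambda$-exponential families}\label{sec:family}
\subsection{Potential and R\'enyi entropy}
From now on $\lambda<1$, $\lambda\neq0$ and $q=1-\lambda$. Put $E(t)=e^{\Lambda(t)}=t_+^{1/\lambda}$, which is $+\infty$ for $t\leq0$ if $\lambda<0$. The function $E$ is closed and convex, with derivative $E^q/\lambda$ wherever it is finite.

As in \cite[Section 6]{WZ22}, we take the statistic to be the identity on $\R^d$. Reference measures are assumed locally finite. Given such a measure $\nu$, define for affine $\ell$
\[
Z(\ell)=\int E(\ell(y))\dd\nu(y).
\]
This function is convex, homogeneous of degree $1/\lambda$, and closed by Fatou's lemma. With $\ell_\vartheta(y)=1+\lambda\vartheta\cdot y$, the {\it $\lambda$-exponential family} and its {\it potential} are
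\[
p_\vartheta=E(\ell_\vartheta)\,e^{-\varphi(\vartheta)},\qquad\varphi(\vartheta)=\log Z(\ell_\vartheta).
\]
We assume that $\varphi$ is finite somewhere. For $\lambda<0$ this already forces $\nu$ to be locally finite. The support of $p_\vartheta$ may depend on $\vartheta$.

Let $\psi=\varphi^c$, and let $\Xi$ be the interior of the convex hull of $\supp\nu$. Put
\begin{gather*}
\Theta=\inter\{\varphi<\infty\},\qquad U=\inter\{Z<\infty\},\qquad U_+=\{\ell\in U:Z(\ell)>0\},\\
B=\Bigl\{\ell:\ 0<\int(1+|y|)\,E(\ell)^q\dd\nu<\infty\Bigr\}.
\end{gather*}
By homogeneity, $\Omega_\varphi=\{\vartheta:\ell_\vartheta\in U_+\}$. On $B$ we have $0<Z<\infty$.

A probability density $P$ with $\int(1+|y|)P^q\dd\nu<\infty$ has {\it escort expectation} $\int yP^q\dd\nu/\int P^q\dd\nu$ and {\it R\'enyi entropy} ${\bf H}_q(P)=\frac1\lambda\log\int P^q\dd\nu$. For $\ell\in B$, let $\eta(\ell)$ be the escort expectation of $p_\ell=E(\ell)/Z(\ell)$. Versions of the next lemma, under regularity or support conditions, are in \cite{GCE,WZ22}.

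\begin{lemma}\label{lem:potential}
\begin{enumerate}
\item[(a)] $\varphi$ is $c_\lambda$-convex.
\item[(b)] Let $U\neq\emptyset$. Then $B=\{\ell:Z(\ell)>0,\ \partial Z(\ell)\neq\emptyset\}\supset U_+$. At $\ell\in U_+$ the function $Z$ is differentiable, with
\begin{equation}\label{eqn:DZ}
DZ(\ell)\,m=\frac{Z(\ell)}{\lambda}\,\frac{m(\eta(\ell))}{\ell(\eta(\ell))}.
\end{equation}
On $\Omega_\varphi$ we have $1-\lambda\nabla\varphi(\vartheta)\cdot\vartheta>0$ and $\nabla^c\varphi(\vartheta)=\eta(\ell_\vartheta)$.
\item[(c)] If $P$ has escort expectation $\eta$, then for every affine $m$,
\begin{equation}\label{eqn:Holder}
\Lambda(m(\eta))-\log Z(m)\leq-{\bf H}_q(P),
\end{equation}
with equality if and only if $P=E(m)/Z(m)$ a.e. In particular, $\psi(\eta)\leq-{\bf H}_q(P)$, with equality if $P=p_\vartheta$ for some $\vartheta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $Z^\lambda$ is homogeneous of degree one and $\{Z\leq1\}$ is convex. So $Z^\lambda$ is convex if $\lambda>0$, and concave on $\{Z<\infty\}$ if $\lambda<0$. Hence $\varphi$ is closed $\lambda$-convex. As $Z^\lambda$ is non-decreasing and $\ell_{t\vartheta}\leq t\ell_\vartheta$ for $t\geq1$, \eqref{eqn:radial} holds. Also $\varphi(0)=\log\nu(\R^d)>-\infty$. Apply Theorem \ref{thm:main}(i).

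(b) For $\ell\in B$, integrating $E(m)\geq E(\ell)+\frac1\lambda(m-\ell)E(\ell)^q$ gives a subgradient. Now let $Z(\ell)<\infty$ and $m\in U$. Monotone convergence of the difference quotients gives the directional derivative
\[
Z'(\ell;m-\ell)=\int\tfrac1\lambda(m-\ell)E(\ell)^q\dd\nu.
\]
The integrand is bounded above by the integrable function $E(m)-E(\ell)$. If $\partial Z(\ell)\neq\emptyset$, the integral is thus finite for every $m$ in the open set $U$, and so $(1+|y|)E(\ell)^q$ is integrable. This identifies $B$. On $U_+$ the directional derivative is linear, and \eqref{eqn:DZ} follows from $Z(\ell)=\ell(\eta(\ell))\int E(\ell)^q\dd\nu$. With $\eta=\eta(\ell_\vartheta)$ we get $1+\lambda\vartheta\cdot\eta>0$ and $\nabla\varphi(\vartheta)=\eta/(1+\lambda\vartheta\cdot\eta)$. This gives the last statement.

(c) If $Z(m)$ is $0$ or $\infty$, the left side of \eqref{eqn:Holder} is $-\infty$. Otherwise scale $m$ so that $Z(m)=1$. By convexity,
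\[
E(m)\geq P+\tfrac1\lambda(mP^q-P),
\]
with equality exactly where $E(m)=P$. Integration gives $\frac1\lambda\bigl(m(\eta)\int P^q\dd\nu-1\bigr)\leq0$, which is \eqref{eqn:Holder}.
\end{proof}

Applying (c) in both directions, we see that
\begin{equation}\label{eqn:same}
\ell,m\in B\text{ and }\eta(\ell)=\eta(m)\quad\Longrightarrow\quad p_\ell=p_m\text{ a.e.}
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\lambda>0$ and $\Theta\neq\emptyset$, and suppose that no $\ell\in U_+$ vanishes at $0$. Then $\Theta$ is the cone $\inter\{b:b\cdot y\leq0\text{ on }\supp\nu\}$, and $\psi>-\infty$.
\end{lemma}
\begin{proof}
Let $\vartheta\in\Theta$. Since $Z$ is non-decreasing, $\ell_\vartheta-1\in U$. This function vanishes at $0$, so $Z(\ell_\vartheta-1)=0$, and $\vartheta\cdot y\leq0$ on $\supp\nu$. Conversely, if $b$ is in the stated cone, then $b\cdot y\leq-\epsilon|y|$ on $\supp\nu$ for some $\epsilon>0$. Local finiteness gives $\varphi(b)<\infty$. Finally, $\psi(\eta)\geq\Lambda(1+\lambda t\vartheta\cdot\eta)-\varphi(t\vartheta)>-\infty$ for small $t>0$.
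\end{proof}

\subsection{Steepness and the dual parameter set}
\begin{definition}[Steep family]
The measure $\nu$, and the family it generates, are steep if $B$ is non-empty and open, and for every $\ell\in B$ we have $\ell(0)>0$ and the restriction of $\nu$ to $\{\ell>0\}$ is not concentrated on a hyperplane.
\end{definition}

\begin{theorem}[Dual parameter set]\label{thm:steep}
Let $\lambda<1$, $\lambda\neq0$, and consider the statements:
\begin{enumerate}
\item[(a)] $\varphi$ is of $\lambda$-Legendre type;
\item[(b)] $\nu$ is steep;
\item[(c)] $\Omega_\varphi\neq\emptyset$ and $\nabla^c\varphi(\Omega_\varphi)=\Xi$.
\end{enumerate}
Then {\rm(a)} $\Leftrightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)}. All three are equivalent if $\lambda<0$ or if $\nu$ vanishes on hyperplanes.

For a steep family, $\psi>-\infty$ and the escort expectation is a homeomorphism from $\Omega_\varphi$ onto $\Omega_\psi=\Xi$. For every $\eta\in\Xi$, the corresponding $p_\vartheta$ is the unique density of maximal R\'enyi entropy with escort expectation $\eta$, and the maximum is $-\psi(\eta)$.
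\end{theorem}
\begin{proof}
(b) $\Rightarrow$ (a). Since $B$ is open, $B=U_+$. If $\vartheta,\vartheta'\in\Omega_\varphi$ have the same escort expectation, then by \eqref{eqn:same} $\ell_\vartheta$ and $\ell_{\vartheta'}$ are proportional a.e.\ on $\{\ell_\vartheta>0\}$. By steepness they are proportional everywhere, so $\vartheta=\vartheta'$. Theorem \ref{thm:main}(iii) gives (L1).

Suppose that $\vartheta_n$ leaves every compact subset of $\Omega_\varphi$ while the quantity $\kappa_n$ of \eqref{eqn:kappa} stays bounded. Along a subsequence, $\ell_n=\ell_{\vartheta_n}/(1+|\vartheta_n|)$ converges to an affine function $\ell$. By \eqref{eqn:DZ} and the bound on $\kappa_n$, we have $\|DZ(\ell_n)\|\leq CZ(\ell_n)$. Convexity then gives
\[
Z(m)\geq Z(\ell_n)\bigl(1-C\|m-\ell_n\|\bigr)\qquad\text{for all }m.
\]
Taking $m=\ell$ shows that $Z(\ell)>0$. Taking $m=\ell_k$ for a fixed large $k$ shows that $Z(\ell_n)$, and hence $DZ(\ell_n)$, is bounded. The graph of $\partial Z$ is closed, so $\partial Z(\ell)\neq\emptyset$. Therefore $\ell\in B=U_+$ and $\ell(0)>0$. But then the subsequence of $\vartheta_n$ converges in $\Omega_\varphi$, a contradiction. So (S) holds, and with it (L2) and (L3).

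(a) $\Rightarrow$ (b). By Theorem \ref{thm:main}, $\psi$ is also of $\lambda$-Legendre type. Let $\ell\in B$, normalized by $Z(\ell)=1$, and let $\eta=\eta(\ell)$.

First suppose $\ell(0)=0$. Fix $\vartheta\in\Omega_\varphi$ and put $m_\epsilon=(1-\epsilon)\ell+\epsilon\ell_\vartheta$. Then $m_\epsilon(0)>0$, so $\psi\geq\Lambda\circ m_\epsilon-\log Z(m_\epsilon)$. Since $Z(m_\epsilon)\to1$ as $\epsilon\downarrow0$, the function $\ell$ is a minorant of $\psi$. By Lemma \ref{lem:potential}(c), $\psi(\eta)\leq-{\bf H}_q(p_\ell)=\Lambda(\ell(\eta))$, so $\ell$ is a support at $\eta$. Lemma \ref{lem:basic}(c) and (L1) now force $\ell(0)>0$, a contradiction. Thus no member of $B$ vanishes at $0$.

Next suppose $\ell(0)<0$. Choose $\vartheta\in\Theta$ with $\nu\{\ell>0,\ \ell_\vartheta>0\}>0$. Any $\vartheta\in\Theta$ will do if $\lambda<0$. If $\lambda>0$, Lemma \ref{lem:cone} lets us take $\vartheta$ as small as needed. The open segment from $\ell$ to $\ell_\vartheta$ lies in $U_+\subset B$ and contains a function vanishing at $0$, which is impossible.

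So $\ell$ is a positive multiple of some $\ell_\vartheta$. By Lemma \ref{lem:potential}(c), $\eta\in\partial^c\varphi(\vartheta)$, and by Lemma \ref{lem:basic}(c), $\vartheta\in\Omega_\varphi$. Hence
\begin{equation}\label{eqn:B}
B=\{a\ell_\vartheta:\ a>0,\ \vartheta\in\Omega_\varphi\},
\end{equation}
which is open.

Finally, let an affine function $m$ vanish a.e.\ on $\{\ell>0\}$. We must show that $m=0$. If $\lambda<0$, then $\ell>0$ a.e., and we put $\ell'=\ell$. If $\lambda>0$, put $\ell'=\ell-\delta$, with $\delta>0$ so small that $\ell'\in B$. In this case Lemma \ref{lem:cone} gives $\ell'\leq-\delta'(1+|y|)$ on $\supp\nu\cap\{\ell\leq0\}$ for some $\delta'>0$. In both cases $E(\ell'+\epsilon m)=E(\ell')$ a.e.\ for small $\epsilon>0$. By \eqref{eqn:B} and the injectivity of $\nabla^c\varphi$, the functions $\ell'+\epsilon m$ and $\ell'$ are positive multiples of each other. They give the same value of $Z$, so they are equal and $m=0$.

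(a), (b) $\Rightarrow$ (c). By Theorem \ref{thm:main}(iv), the range of $\nabla^c\varphi$ is $\Omega_\psi$. It is open and consists of escort expectations, so $\Omega_\psi\subset\Xi$. For the reverse inclusion, consider the means of the probability measures $w\nu$ with $w$ bounded and compactly supported. They form a convex set whose closure contains $\supp\nu$, so this set contains $\Xi$. Lemma \ref{lem:potential}(c), with $P$ proportional to $w^{1/q}$, gives $\psi<\infty$ on $\Xi$. Also $\psi>-\infty$; for $\lambda>0$ this is Lemma \ref{lem:cone}. Hence $\Omega_\psi=\Xi$. The entropy statement follows from Lemma \ref{lem:potential}(c).

(c) $\Rightarrow$ (b), under either extra assumption. For $\ell\in B$, the restriction of $\nu$ to $\{\ell>0\}$ is not concentrated on a hyperplane; for $\lambda<0$ this is because it equals $\nu$ and $\Xi\neq\emptyset$. So $\eta(\ell)$ lies on no supporting hyperplane of $\Xi$, and $\eta(\ell)\in\Xi$. By (c) and \eqref{eqn:same}, $\ell$ is a positive multiple of some $\ell_\vartheta$ with $\vartheta\in\Omega_\varphi$. Thus \eqref{eqn:B} holds and $\nu$ is steep.
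\end{proof}

\subsection{Examples}
\begin{example}[Steep families]
Let $\lambda<0$. If $0\in\Xi$ and the natural parameter set $\{\varphi<\infty\}$ is open, then $\nu$ is steep. Indeed, each $\ell\in B$ is positive on $\Xi$, hence at $0$, and \eqref{eqn:B} follows. In this case the convexity assumed in \cite{TWYZ} is automatic.

For the Cauchy location-scale family, $\lambda=-1$ and $\nu$ is the image of Lebesgue measure under $x\mapsto(x,x^2)$. The set $B$ corresponds to the positive polynomials in $x$ of degree exactly two. So this family is steep, although $0\notin\Xi$.

For the $q$-Gaussian scale family with $0<\lambda<1$, we have $\mathrm{d}\nu=|y|^{-1/2}\dd y$ on $(-\infty,0)$. Here $B=\{a+by:a,b>0\}$. So this family is steep, although its support depends on the parameter.
\end{example}

\begin{example}[A non-convex dual parameter set]\label{eg:nonconvex}
Let $\lambda<0$, and let $\nu$ be the counting measure on $y_0=(1,1)$, $y_1=(1,0)$ and $y_2=(0,1)$. The natural parameter set is open. On it $\varphi$ is regular $c_\lambda$-convex, and $\varphi\to\infty$ at its boundary.

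If $w_i$ are the barycentric coordinates of $\eta(\ell)$, then $\ell(y_i)$ is proportional to $w_i^r$, where $r=\lambda/q<0$. Since $\ell(0)=\ell(y_1)+\ell(y_2)-\ell(y_0)$, the dual parameter set is the part of the open triangle where
\[
w_1^r+w_2^r>w_0^r.
\]
For small $\epsilon$ it contains $(\epsilon,\epsilon,1-2\epsilon)$ and $(\epsilon,1-2\epsilon,\epsilon)$, but not their midpoint.
\end{example}

\section{Bijection between steep families and $\lambda$-logarithmic divergences}\label{sec:bijection}
\subsection{Motivation}
A continuous real function $h$ on an open convex cone in $\R^n$ is {\it positive definite} if all matrices $(h(x_i+x_j))_{i,j}$ are positive semidefinite. By Devinatz's theorem (\cite{D55}; see also \cite[Theorem 5]{BMDG05}), this holds if and only if $h$ is the Laplace transform of a non-negative measure on $\R^n$, and the measure is then unique. Banerjee et al.\ use this to define regular Bregman divergences without reference to a measure.

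We need a similar test for the potentials of $\lambda$-exponential families. Reducing transforms of this kind to Laplace transforms is an idea used by Henkin and Shananin \cite{HS90} for the kernel $(a-b\cdot y)_+$. For $\lambda>0$ a direct reduction would require a growth bound on $\nu$. We avoid this by making a projective change of variable at each parameter value and gluing the resulting measures.

\subsection{Characterization of potentials}
\begin{definition}[$\lambda$-positive definite function]
Let $\varphi$ be $c_\lambda$-convex with $\Theta=\inter\{\varphi<\infty\}\neq\emptyset$, and put $Z_\varphi(a,b)=a^{1/\lambda}e^{\varphi(b/a)}$ for $a>0$. We call $\varphi$ $\lambda$-positive definite if the following holds.
\begin{itemize}
\item For $\lambda<0$: $Z_\varphi(a,b)\to0$ as $a\to\infty$ for each $b\in\Theta$, and $Z_\varphi$ is positive definite on $\{(a,b):a>0,\ b/a\in\Theta\}$.
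\item For $\lambda>0$: $\Theta$ is a cone, $Z_\varphi(a,b)\to0$ as $a\downarrow0$ for each $b\in\Theta$, and for each $\vartheta\in\Theta$ the function
\[
h_\vartheta(b)=\int_0^\infty e^{-a}a^{1/\lambda}e^{\varphi(\vartheta+b/a)}\dd a
\]
is positive definite on $\Theta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:Widder}
Let $\varphi$ be $c_\lambda$-convex with $\Theta\neq\emptyset$.
\begin{enumerate}
\item[(a)] Let $\lambda<0$. Then $\varphi$ agrees on $\Theta$ with the potential of a locally finite measure if and only if it is $\lambda$-positive definite.
\item[(b)] Let $0<\lambda<1$, let $\Theta$ be a cone, and put $K=\{y:b\cdot y\leq0\text{ for all }b\in\Theta\}$. Then $\varphi$ agrees on $\Theta$ with the potential of a locally finite measure on $K$ if and only if it is $\lambda$-positive definite.
\end{enumerate}
In both cases the measure is unique.
\end{proposition}
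\begin{proof}
(a) Put $s=-1/\lambda$. By \eqref{eqn:radial}, $b/a\in\Theta$ whenever $b\in\Theta$ and $a\geq1$. Given $\nu$, let $M$ be the image of $\Gamma(s)^{-1}r^{s-1}\dd r\dd\nu(y)$, $r>0$, under $(r,y)\mapsto\xi=r(1,\lambda y)$. Then
\begin{equation}\label{eqn:gamma}
\int E(a+\lambda b\cdot y)\dd\nu(y)=\int e^{-(a,b)\cdot\xi}\dd M(\xi).
\end{equation}
If the potential of $\nu$ is $\varphi$ on $\Theta$, the left side is $Z_\varphi(a,b)$. So $Z_\varphi$ is positive definite and determines $M$, hence $\nu$. The limit condition follows by dominated convergence.

Conversely, let $\varphi$ be $\lambda$-positive definite. By Devinatz's theorem, $Z_\varphi$ is the right side of \eqref{eqn:gamma} for some locally finite $M$ on $\R^{1+d}$. The limit condition implies that $M$ is carried by the half-space where the first coordinate is positive. Homogeneity of $Z_\varphi$ and uniqueness give $M(tA)=t^sM(A)$ for $t>0$. Therefore $M$ arises as above from the locally finite measure
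\[
\nu(A)=\Gamma(s+1)\,M\{r(1,\lambda y):0<r\leq1,\ y\in A\}.
\]
Now put $a=1$ in \eqref{eqn:gamma}.

(b) Put $s=1/\lambda$. We use the identity
\begin{equation}\label{eqn:Laplace}
t^{s+1}\int_0^\infty e^{-ta}(a+x)_+^s\dd a=\Gamma(s+1)e^{tx},\qquad x\leq0,\ t>0.
\end{equation}
Fix $\vartheta\in\Theta$, and let $\nu$ be a $\sigma$-finite measure on $K$ whose potential agrees with $\varphi$ on $\vartheta+\Theta$. By Tonelli's theorem and \eqref{eqn:Laplace},
\begin{equation}\label{eqn:h}
h_\vartheta(b)=\Gamma(s+1)\int_{\{\ell_\vartheta>0\}}e^{\lambda b\cdot y/\ell_\vartheta(y)}\,\ell_\vartheta(y)^s\dd\nu(y),\qquad b\in\Theta.
\end{equation}
The map $z=y/\ell_\vartheta(y)$ has the inverse $y=z/(1-\lambda\vartheta\cdot z)$. Hence $h_\vartheta$, when finite, determines $\nu$ on $\{\ell_\vartheta>0\}$.

Suppose the potential agrees with $\varphi$ on all of $\Theta$. Then \eqref{eqn:h} shows that $h_\vartheta$ is bounded by $\Gamma(s+1)e^{\varphi(\vartheta)}$ and is positive definite. The limit condition follows by dominated convergence. Uniqueness follows on letting $\vartheta\to0$ along a ray.

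Conversely, let $\varphi$ be $\lambda$-positive definite, and put $H=e^{\lambda\varphi}$. For $\vartheta,b\in\Theta$ and $0<\epsilon<1$, convexity and \eqref{eqn:radial} give
\[
H(\vartheta+b)\leq(1-\epsilon)H\Bigl(\frac{\vartheta}{1-\epsilon}\Bigr)+\epsilon H\Bigl(\frac b\epsilon\Bigr)\leq H(\vartheta)+Z_\varphi(\epsilon,b)^\lambda.
\]
Letting $\epsilon\downarrow0$, we get $H(\vartheta+b)\leq H(\vartheta)$. So $h_\vartheta$ is bounded. By Devinatz's theorem, $h_\vartheta(b)=\Gamma(s+1)\int e^{\lambda b\cdot z}\dd\mu(z)$ for some measure $\mu$. Boundedness of $h_\vartheta(tb)$ as $t\to\infty$ shows that $\mu$ is carried by $K$, and boundedness as $t\downarrow0$ shows that $\mu$ is finite.

By a change of variable,
\[
h_\vartheta(tb)=t^{s+1}\int_0^\infty e^{-ta}a^se^{\varphi(\vartheta+b/a)}\dd a.
\]
Comparing with \eqref{eqn:Laplace}, the continuous functions $a^se^{\varphi(\vartheta+b/a)}$ and $\int(a+\lambda b\cdot z)_+^s\dd\mu(z)$ of $a>0$ have the same Laplace transform. So they are equal, and at $a=1$ we obtain
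\[
e^{\varphi(\vartheta+b)}=\int(1+\lambda b\cdot z)_+^s\dd\mu(z),\qquad b\in\Theta.
\]
Let $\nu_\vartheta$ be the image of $(1-\lambda\vartheta\cdot z)^s\dd\mu(z)$ under $y=z/(1-\lambda\vartheta\cdot z)$. It is carried by $K\cap\{\ell_\vartheta>0\}$. Since $\ell_{\vartheta+b}(y)=(1+\lambda b\cdot z)/(1-\lambda\vartheta\cdot z)$, its potential agrees with $\varphi$ on $\vartheta+\Theta$.

As $k\to\infty$, the sets $\vartheta/k+\Theta$ increase to $\Theta$, and the sets $K_k=K\cap\{\ell_{\vartheta/k}>0\}$ increase to $K$. By the uniqueness noted after \eqref{eqn:h}, $\nu_{\vartheta/k}$ is the restriction of $\nu_{\vartheta/(k+1)}$ to $K_k$. These measures therefore increase to a measure $\nu$ on $K$. By monotone convergence its potential is $\varphi$ on $\Theta$. It is locally finite because $\varphi(\vartheta/k)<\infty$, and $\ell_{\vartheta/k}\geq\frac12$ on any given ball for large $k$.
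\end{proof}

\subsection{The correspondence}
The {\it $\lambda$-logarithmic divergence} \cite{W18,WZ22} of $\psi$ is
\[
{\bf L}_{\lambda,\psi}[y:\eta]=\psi(y)-\psi(\eta)-\frac1\lambda\log\bigl(1+\lambda\nabla\psi(\eta)\cdot(y-\eta)\bigr),
\]
defined for $\psi(y)\in\R$ and $\eta\in\Omega_\psi$.

\begin{definition}[Regular divergence]
A $\lambda$-logarithmic divergence is regular if it has a generator $\psi$ of $\lambda$-Legendre type such that $\psi^c$ is $\lambda$-positive definite.
\end{definition}

\begin{theorem}[Bijection]\label{thm:bijection}
Let $\lambda<1$, $\lambda\neq0$. The map $\nu\mapsto{\bf L}_{\lambda,\psi}$, where $\psi$ is the $\lambda$-conjugate of the potential of $\nu$, is a bijection from the steep measures, taken up to a positive factor, onto the regular $\lambda$-logarithmic divergences. Under this correspondence, for $\vartheta\in\Omega_\varphi$ and $\eta=\nabla^c\varphi(\vartheta)$,
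\begin{equation}\label{eqn:density}
p_\vartheta(y)=\exp\bigl(\psi(y)-{\bf L}_{\lambda,\psi}[y:\eta]\bigr)
\end{equation}
at every $y\in\Xi$ and at every atom of $\nu$.
\end{theorem}
\begin{proof}
Let $\nu$ be steep. By Theorems \ref{thm:steep} and \ref{thm:main}, $\psi$ is of $\lambda$-Legendre type. By Lemma \ref{lem:cone} and Proposition \ref{prop:Widder}, $\varphi$ is $\lambda$-positive definite. Multiplying $\nu$ by a constant only shifts $\psi$. So the map is well defined.

Let $T_\eta$ be the support of $\psi$ at $\eta$. By \eqref{eqn:support},
\begin{equation}\label{eqn:tangent}
{\bf L}_{\lambda,\psi}[y:\eta]=\psi(y)-\Lambda(T_\eta(y)).
\end{equation}
Since $\vartheta\in\partial^c\psi(\eta)$, we have $T_\eta=e^{-\lambda\varphi(\vartheta)}\ell_\vartheta$. This gives \eqref{eqn:density} wherever $\psi$ is finite. That includes $\Xi$. It also includes each atom, by Lemma \ref{lem:potential}(c) applied to the density concentrated at that atom.

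{\it Surjectivity.} Let $\psi$ be as in the definition of a regular divergence, and put $\varphi=\psi^c$. Proposition \ref{prop:Widder} provides a measure $\nu$ whose potential $\varphi_\nu$ agrees with $\varphi$ on $\Theta\supset\Omega_\varphi$. Both functions are $c_\lambda$-convex and they have the same $\lambda$-gradient on $\Omega_\varphi$. By \eqref{eqn:Fenchel} and Theorem \ref{thm:main}(iv), $\psi_\nu=\varphi_\nu^c$ agrees with $\psi$ on $\Omega_\psi$.

Neither $\psi$ nor $\psi_\nu$ takes the value $-\infty$. For $\lambda>0$ this follows as in Lemma \ref{lem:cone}, because $\Theta$ is a cone. Thus $\Omega_{\psi_\nu}$ is convex. By (L2) and Lemma \ref{lem:basic}(a), $\Omega_\psi$ is open and relatively closed in it, so the two sets coincide. Lemma \ref{lem:basic}(b) gives $\psi_\nu=\psi$. Hence $\varphi_\nu=\varphi$ is of $\lambda$-Legendre type, and $\nu$ is steep by Theorem \ref{thm:steep}.

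{\it Injectivity.} Suppose that steep measures $\nu$ and $\widetilde\nu$ give the same divergence, so that $\Omega_\psi=\Omega_{\widetilde\psi}$. Take a ball $V\subset\Omega_\psi$ so small that $T_\eta$ and $\widetilde T_\eta$ are positive on $V$ for all $\eta\in V$. By \eqref{eqn:tangent},
\[
e^{\lambda(\widetilde\psi-\psi)}=\widetilde T_\eta/T_\eta\quad\text{on }V,\qquad\eta\in V.
\]
So $\widetilde T_\eta T_{\eta'}=\widetilde T_{\eta'}T_\eta$ as polynomials, for all $\eta,\eta'\in V$. Since $\nabla^c\psi$ is injective, supports at distinct points are not proportional. Choose $\eta\neq\eta'$ with $T_\eta$ non-constant. Then $T_\eta$ is irreducible and does not divide $T_{\eta'}$, so it divides $\widetilde T_\eta$. Hence $\widetilde\psi-\psi$ is constant on $V$, and by connectedness on $\Omega_\psi$.

By Lemma \ref{lem:basic}(b), $\widetilde\psi$ and $\psi$ differ by a constant everywhere, and so do their conjugates. The uniqueness in Proposition \ref{prop:Widder} shows that $\widetilde\nu$ is a multiple of $\nu$.
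\end{proof}

Formula \eqref{eqn:density} was derived heuristically in \cite[Section 6.2]{WZ22} for measures dominated by Lebesgue or counting measure. For steep families it now holds $\nu$-a.e.\ in both cases, since $\partial\Xi$ is Lebesgue null.

The next example shows that steepness cannot be replaced by openness of the natural parameter set.

\begin{example}[Distinct families with the same divergence]\label{eg:nonunique}
Let $d=1$, $0<\lambda<1$ and $s=1/\lambda$. Choose an integer $n>s+1$ and a smooth function $w\not\equiv0$ with compact support in $(-1,0)$. Put $\sigma=y_+^{n-s-2}*w^{(n)}$. This function is smooth, vanishes for $y\leq-1$, and is $O(y^{-s-2})$ at $+\infty$.

Since $y_+^s*y_+^{n-s-2}$ is a positive multiple of $y_+^{n-1}$, the convolution $y_+^s*\sigma$ is a positive multiple of $w$. Thus $\sigma\not\equiv0$, while
\[
\int(a-y)_+^s\,\sigma(y)\dd y=0\qquad\text{for all }a>0.
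\]
For small $|\epsilon|$, the measures $(1+\epsilon\sigma(y))\dd y$ on $[-1,\infty)$ are positive and pairwise non-proportional. All have natural parameter set $(-\infty,0)$, and on it
\[
e^{\varphi(\vartheta)}=\frac{(1+\lambda|\vartheta|)^{s+1}}{(s+1)\lambda|\vartheta|}.
\]
This potential is regular $c_\lambda$-convex and tends to $\infty$ as $\vartheta\uparrow0$. It does not depend on $\epsilon$, and so neither do the primal and dual divergences.
\end{example}

\section{Conclusion}\label{sec:conclusion}
With condition (L3) added to the classical definition, the $\lambda$-duality has a self-dual class of Legendre functions, and the global theory of exponential families carries over. Table \ref{tab:summary} lists the corresponding statements.

\begin{table}[h!]
\centering
\begin{tabular}{|p{6cm}|p{4.5cm}|}\hline
{\bf Convex duality} & {\bf $\lambda$-duality}\\ \hline
Fenchel--Moreau theorem & Theorem \ref{thm:main}(i)\\ \hline
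Functions of Legendre type \cite{R70} & Theorem \ref{thm:main}(iv)\\ \hline
Range of the mean \cite{B78} & Theorem \ref{thm:steep}\\ \hline
Characterization of potentials \cite{D55} & Proposition \ref{prop:Widder}\\ \hline
Families and divergences \cite{BMDG05} & Theorem \ref{thm:bijection}\\ \hline
\end{tabular}
\medskip
\caption{Classical results and their counterparts.}
\label{tab:summary}
\end{table}

Two questions are not settled here. For $\lambda>0$, Proposition \ref{prop:Widder} covers all steep families but not all families. In particular, a finitely supported measure is never steep when $\lambda>0$, and we have no intrinsic description of all potentials in this range. For $\lambda<0$, we have no classification of the possible dual domains comparable to Theorem \ref{thm:star}.

\section*{Appendix}
\begin{proof}[Proof of Theorem \ref{thm:star}]
{\it Necessity.} By Corollary \ref{cor:convex}, $\Omega'$ is open and $g=f^c$ satisfies (L1) on it. The function $G=e^{\lambda g}$ is finite near $0$, hence everywhere by \eqref{eqn:radial}. Let $v\in\Omega'$ and $0<t<1$. Then $G(tv)\geq tG(v)>0$, so $g$ has a support $\ell$ at $tv$, and $\ell(0)\geq0$ by \eqref{eqn:intercept}. If $\ell(0)=0$, then $\ell(v)=G(tv)/t\geq G(v)$. This makes $\ell$ a support at $v$, contrary to (L1). So $\ell(0)>0$ and $\partial^cg(tv)\neq\emptyset$. By Theorem \ref{thm:main}(ii), $tv\in\Omega'$.

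{\it Sufficiency.} We first construct $G$. Write a given point of $\Omega'$ as $r\omega$, with $r\geq0$ and $|\omega|=1$. For $0<\delta<1$ put
\[
Q(v)=\delta r+(1-\delta)\,\omega\cdot v+\delta^2\sqrt{1+|v|^2}.
\]
On the segment $[0,r\omega]$ we have $Q(v)-|v|\geq\delta^2$. On the closed set $S_\delta=\{v:Q(v)-|v|\geq-\delta^2\}$ we have
\[
\delta|v|+(1-\delta)(|v|-\omega\cdot v)\leq\delta r+\delta^2(2+|v|).
\]
So $|v|\leq(r+2\delta)/(1-\delta)$ and $|v|-\omega\cdot v=O(\delta)$ on $S_\delta$. Thus $S_\delta$ shrinks to the segment as $\delta\downarrow0$, and we fix $\delta$ with $S_\delta\subset\Omega'$.

Let $\rho$ be smooth and convex with $\rho(t)=t_+$ for $|t|\geq\delta^2/2$. The function $(a,b)\mapsto a+\rho(b-a)$ is convex and non-decreasing in each variable. Hence $|v|+\rho(Q(v)-|v|)$ is convex. It is at least $|v|$, equals $|v|$ outside $S_\delta$, and equals $Q$ near the segment. In particular it is smooth on $\R^d$, positive at $0$, and has positive definite Hessian near $r\omega$.

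Choose countably many such functions $G_k$ so that at each point of $\Omega'$ one of them has positive definite Hessian. Let $G=\sum_k\epsilon_kG_k$, where $\epsilon_k>0$ and $\sum_k\epsilon_k=1$. If the weights decrease fast enough, then $G$ is smooth and $\gamma(v)=G(v)-|v|\geq0$ tends to $0$ at infinity. Moreover $G>0$, the Hessian of $G$ is positive definite on $\Omega'$, and $\gamma=0$ off $\Omega'$.

For $v\neq0$, the function $t\mapsto\gamma(tv)$ is convex on $[0,\infty)$ and tends to $0$, so it is non-increasing. This gives $G(tv)\leq tG(v)$ for $t\geq1$, and
\[
G(v)-v\cdot\nabla G(v)=\gamma(v)-\tfrac{\mathrm{d}}{\mathrm{d}t}\gamma(tv)\big|_{t=1}\geq\gamma(v).
\]
Off $\Omega'$ the left side is $0$, because $\gamma$ is minimal there. On $\Omega'$ it is positive: $\gamma(0)>0$, and $\gamma(v)=0$ with $v\neq0$ would force $\gamma(tv)=0$ for $t\geq1$, contradicting the positive definite Hessian. By Theorem \ref{thm:main}, $g=\Lambda\circ G$ is $c_\lambda$-convex, $\partial^cg$ is non-empty exactly on $\Omega'$, and $\nabla^cg$ is injective there. By \cite[Theorem 2.2]{WZ22}, applied on balls, $\nabla^cg$ is a local diffeomorphism.

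Its range is $\R^d$. Indeed, given $u$, the function $(1+\lambda u\cdot v)/G(v)$ has upper limit at most $\lambda|u|$ as $|v|\to\infty$. It exceeds $\lambda|u|$ somewhere: at $v=0$ if $u=0$, and otherwise far along the ray through $u$, since $\gamma\to0$. So it attains a positive maximum at some $v$, and then $u\in\partial^cg(v)$.

By \eqref{eqn:Fenchel} and Theorem \ref{thm:main}(iii), $f=g^c$ is smooth and satisfies (L1) on $\R^d$, and $\nabla^cf:\R^d\to\Omega'$ is a diffeomorphism. With $H=e^{\lambda f}$ we have $\lambda\nabla^cf=\nabla H/(H-u\cdot\nabla H)$. A null vector of $\nabla^2H$ would therefore be a null vector of the Jacobian of $\nabla^cf$. So $\nabla^2H$ is positive definite, and $f$ is regular $c_\lambda$-convex.
\end{proof}

\end{document}
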